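\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\val}{val}

\title{Skinny and row-restricted slicings:\\ closed forms, growth rates and algebraic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaton, Bouvel, Guerrini and Rinaldi conjectured that the $m$-row-restricted and the $m$-skinny slicings of parallelogram polyominoes have algebraic generating functions. We express both generating functions, for every $m\ge2$, as a quotient of two determinants, and we find their exact degrees. For $m$-row-restricted slicings with $m\ge4$, the degree is $\binom{2m-2}{m-2}$ if $m$ is even and $\binom{m-2}{(m-3)/2}\binom{m}{(m-1)/2}$ if $m$ is odd. For $m$-skinny slicings it is at most $\binom{4m-3}{m-1}$, with equality for all $m\ge7$. We also show that both families grow like $c\,\gamma^n n^{-3/2}$, and we identify $\gamma$, which is $8-8\pi^2/m^2+O(m^{-3})$.
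\end{abstract}

\section{Introduction}

The Catalan and Schr\"oder numbers (\textsc{a000108} and \textsc{a006318} in~\cite{OEIS}) have quadratic generating functions, while that of the Baxter numbers (\textsc{a001181}) is transcendental. Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR} showed that the three sequences count nested families of \emph{slicings} of parallelogram polyominoes. They also defined two infinite chains of intermediate families, each of which exhausts the Baxter slicings. The $m$-row-restricted slicings are counted by the Catalan numbers for $m=1$, and the $m$-skinny slicings by the Schr\"oder numbers for $m=1$.

In~\cite{BBGR}, the first members of each chain are enumerated by the kernel method. This gives cubic equations for $2$- and $3$-row-restricted slicings and a quintic for $2$-skinny slicings; no equation is obtained for larger $m$. A procedure for general $m$ is also outlined, but it ends with a linear system that is not shown to be nonsingular. Algebraicity for all $m$ is therefore left as a conjecture.

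Several general theorems now bear on this question. Buchacher and Kauers~\cite{BK} proved that linear fixed-point systems with one catalytic variable have algebraic solutions, which covers row-restricted slicings (see also~\cite{ABBG}). Notarantonio and Yurkevich~\cite{NY} treated polynomial systems, for which algebraicity also follows from Popescu's approximation theorem. Their result applies to skinny slicings as well, once the equation of the series $\mu$ is added to the system of Proposition~\ref{prop:system}. So algebraicity alone can be deduced from the literature, with a degree bound of order $\exp(cm^3)$ from~\cite{NY}. More recently, Banderier and Drmota~\cite{BD} showed that strongly connected positive linear systems with polynomial coefficients have square-root singularities. This accounts for the exponent $-3/2$ in the row-restricted case. These theorems do not give the generating functions, their true degrees or their growth rates, and the purpose of this article is to find them.

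Section~\ref{sec:eq} puts the functional equations of both chains in a common form. Section~\ref{sec:closed} solves them for every $m$ (Theorem~\ref{thm:formula}), supplying the nonsingularity that was missing in~\cite{BBGR}. Section~\ref{sec:growth} gives the asymptotic number of slicings (Theorems~\ref{thm:asympt} and~\ref{thm:gamma}).

Section~\ref{sec:degree} contains our main results, the exact degrees (Theorems~\ref{thm:degRR} and~\ref{thm:degSk}, and Table~\ref{tab}). The idea of reading a binomial degree from the Galois group of a kernel is taken from Bousquet-M\'elou's work on excursions~\cite{BM}. Most of our effort goes into computing that group. For skinny slicings we use a theorem of Guest and Spiga~\cite{GS}, which rests on the classification of finite simple groups. Four cases remain, namely the $m$-skinny slicings with $3\le m\le6$, for which we prove only the upper bound on the degree.

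\section{Slicings and their functional equations}\label{sec:eq}

\begin{definition}[\cite{BBGR}]
A \emph{Baxter slicing} of size $n$ is built from one cell by adding $n-1$ blocks. Each block is either a right-aligned top row no wider than the current top row, or a top-aligned right column no higher than the current right column. The slicing is \emph{$m$-row-restricted} if every added row has width at most $m$. It is \emph{$m$-skinny} if every added row has width at most $m$ plus the length of the last horizontal run of the lower border at the time of its addition.
\end{definition}

We only use the succession rules of these families, established in~\cite[Section~6]{BBGR}. The root has label $(1,1)$ and size $1$. For row-restricted and skinny slicings respectively, the productions are
\begin{align}
(h,k)&\rightsquigarrow (i,k+1)_{1\le i\le h},\quad (\min(h+1,m),j)_{1\le j\le k},\tag{RR}\\
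(h,k)&\rightsquigarrow (i,k+1)_{1\le i\le h},\quad (\min(h,m)+1,j)_{1\le j<k},\quad (h+1,k).\tag{Sk}
\end{align}

Fix $m\ge2$ and one of the two families, and let $H(x)$ be its generating function by size. For $h<m$, let $F_h(v)$ be the sum of $x^nv^k$ over the nodes of size $n$ and label $(h,k)$. Let $F_m(v)$ be the same sum over all $h\ge m$. Then $H=\sum_hF_h(1)$. Write $\bF=(F_1,\dots,F_m)$ and $\Delta F=(F(v)-F(1))/(v-1)$.

In the row-restricted case, set $\mu=1$. In the skinny case, let $\mu\in\Z[v][[x]]$ be defined by
\begin{equation}\label{eq:mu}
\mu-1=x\mu(v+\mu-1).
\end{equation}
This series has nonnegative coefficients, and converges at a positive point exactly when $x(1+\sqrt v)^2\le1$. Define $m\times m$ matrices by $L_{hi}=1$ for $i\le h$, $N_{h,h+1}=1$ for $h<m$, and $N_{mm}=\mu$, all other entries being zero.

\begin{proposition}\label{prop:system}
In both families,
\begin{equation}\label{eq:sys}
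\bF=xv\,(1,0,\dots,0)+xv\,\bF L+xv\,(\Delta\bF)N.\tag{Sys}
\end{equation}
\end{proposition}

\begin{proof}
Since $v\Delta v^k=v+\dots+v^k$, this is a direct translation of the rules, except for the last equation in the skinny case. There we eliminate a second catalytic variable as in~\cite{BBGR}. Let $E(u)$ be the sum of $x^nu^{h-m}v^k$ over the nodes with $h\ge m$, so that $E(1)=F_m$. Rule (Sk) gives
\[
E(u)=xv\Delta F_{m-1}+xv\frac{uE(u)-F_m}{u-1}+xuE(u)+xu(v\Delta F_m-F_m).
\]
At $u=\mu$ the terms in $E(u)$ cancel by~\eqref{eq:mu}. As $xv/(\mu-1)+x\mu=1-xv$, what remains is $F_m=xvF_m+xv\Delta F_{m-1}+xv\mu\Delta F_m$.
\end{proof}

\section{A closed form for the generating functions}\label{sec:closed}

\subsection{The kernel}

Throughout, $z=1/x$, $b=v-1$ and $w=zb/v$. Starting from $p_1=1$, define
\[
q_h=\frac zv\,p_h-(p_1+\dots+p_h),\qquad p_{h+1}=b\,q_h,\qquad K=q_m-\mu q_{m-1}.
\]
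We call $K$ the \emph{kernel}. Each $q_h$ is a Laurent polynomial in $v$ over $\Z[z]$, with extreme terms $\pm z^hv^{-h}$ and $\pm v^{h-1}$. Moreover $q_1(1)=z-1$, and $q_h(1)=-1$ for $h\ge2$.

Taking differences gives $p_{h+1}=(1+w-b)p_h-wp_{h-1}$ for $h\ge2$. Let $u_1,u_2$ be the roots of $u^2-(1+w-b)u+w$, and let $a_i=u_i-1$. Then $u_1u_2=w$ and $a_1a_2=b$. Since $p_2=w-b$, we obtain
\begin{equation}\label{eq:closed}
p_h=\frac{a_1u_1^{h-1}-a_2u_2^{h-1}}{u_1-u_2},\qquad
K=\frac{a_1(u_1-\mu)u_1^{m-1}-a_2(u_2-\mu)u_2^{m-1}}{b(u_1-u_2)}.
\end{equation}

Let $M=vL+\frac{v}{v-1}N$ and $\bp=(p_1,\dots,p_m)^T$. The definitions say that
\begin{equation}\label{eq:eigen}
(I-xM)\bp=(0,\dots,0,xvK)^T.
\end{equation}
Now~\eqref{eq:sys} reads $\bF(v)(I-xM)=xv(1,0,\dots,0)-\frac{xv}{b}\bF(1)N$, and $N\bp=b\,(q_1,\dots,q_{m-1},q_m-K)^T$. Multiplying by $\bp$ therefore leaves one scalar equation:
\begin{equation}\label{eq:ker}
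W(x,v):=1-\sum_{h=1}^mF_h(1)\,q_h(v)=K(v)\,\bigl(F_m(v)-F_m(1)\bigr).\tag{Ker}
\end{equation}

\subsection{The small roots}

A \emph{small root} is a Puiseux series $v$ in $x$ that tends to $1$ as $x\to0$ and cancels $K$. Below, $U$ denotes a power series with constant term $1$, which may change at each occurrence. We say that $j$ roots satisfy $f^j\sim x^i$ when the leading terms of $f$ at these roots are the $j$ different series $\zeta x^{i/j}$ with $\zeta^j=1$.

\begin{lemma}\label{lem:small}
There are $m-1$ small roots, and they are distinct. One of them, denoted $P$, is a power series with $w=1+O(x)$. For $m\ge3$, the others are:
\begin{itemize}
\item in the row-restricted case, $v=1$ and $m-3$ roots with $w^{m-3}\sim x^2$;
\item in the skinny case, $m-2$ roots with $w^{m-2}\sim x^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction $(xv)^hq_h\equiv(v-1)^{h-1}$ modulo $x$. So $(xv)^mK\equiv(v-1)^{m-1}$, and there are $m-1$ small roots counted with multiplicity.

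Substitute $v=1/(1-xw)$, so that $b=xwU$. Then $p_h$ and $xq_h$ lie in $\Q[w][[x]]$, and
\begin{equation}\label{eq:mod}
p_h\equiv xq_h\equiv w^{h-1}\pmod x.
\end{equation}
Hence $xK\equiv w^{m-2}(w-1)$, which gives $P$. In $\Q[[x,w]]$ we may take
\begin{equation}\label{eq:local}
u_1=wU,\qquad u_2=U,\qquad a_1=-U,\qquad a_2=-xwU.
\end{equation}
The difference $u_2-\mu$ is $-xwU$ in the row-restricted case and $-xU$ in the skinny case. By~\eqref{eq:closed}, $xK$ is respectively $x^2wU-w^{m-2}U$ and $x^2U-w^{m-2}U$. The Newton polygon gives the remaining roots.
\end{proof}

\subsection{The solution}

In the row-restricted case, let $r=m-1$ and let $\nu_1,\dots,\nu_r$ be the small roots. In the skinny case, let $r=m$ and let $\nu_1,\dots,\nu_r$ be the small roots together with $1$.

\begin{theorem}\label{thm:formula}
For both families and every $m\ge2$, the matrix $A=(q_h(\nu_i))_{1\le i,h\le r}$ is nonsingular, and
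\[
1+H(x)=\frac{\det\bigl(1+q_h(\nu_i)\bigr)_{1\le i,h\le r}}{\det\bigl(q_h(\nu_i)\bigr)_{1\le i,h\le r}}.
\]
In particular $H$ is algebraic.
\end{theorem}

\begin{proof}
Let $Y_h=F_h(1)$ for $h<r$, and $Y_r=\sum_{h\ge r}F_h(1)$. The right-hand side of~\eqref{eq:ker} vanishes at each $\nu_i$. In the row-restricted case we also have $q_m(\nu_i)=q_{m-1}(\nu_i)$. So in both cases
\begin{equation}\label{eq:lin}
\sum_{h=1}^rY_h\,q_h(\nu_i)=1\qquad(1\le i\le r).
\end{equation}
The values $w_1,\dots,w_r$ of $w$ at the $\nu_i$ are distinct and have nonnegative valuation. Replace the $i$th row of $xA$ by the divided differences of the functions $xq_h$ at $w_1,\dots,w_i$. This divides the determinant by $\prod_{i<j}(w_j-w_i)$. By~\eqref{eq:mod}, the new matrix is unitriangular up to terms of positive valuation. Thus $\det A\ne0$.

It follows that $H=\mathbf 1^TA^{-1}\mathbf 1$, and the formula is the identity $\det(A+\mathbf 1\mathbf 1^T)=(1+\mathbf 1^TA^{-1}\mathbf 1)\det A$. The $\nu_i$ are algebraic because $K$ is a nonzero algebraic function.
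\end{proof}

\begin{remark}\label{rem:ex}
For $3$-row-restricted slicings, $t=xP$ satisfies $t(1-t)^2=x(1-t+2t^2)$, and the theorem gives
\[
H=\frac{(1+x)t}{1-xt}=x+2x^2+6x^3+22x^4+91x^5+\cdots.
\]
For $2$-skinny slicings, $s=1/q_1(P)$ satisfies $s=x(1+s)(1+s^2)(1+s+s^2)$, and
\[
H=\frac{s}{1+s^2+s^3}=x+2x^2+6x^3+22x^4+92x^5+419x^6+\cdots.
\]
Both expansions agree with those in~\cite{BBGR}.
\end{remark}

\section{Growth rates}\label{sec:growth}

\subsection{The critical point}

Expand $v/(v-1)$ in powers of $1/v$. Then $xM$ is the transfer matrix of a walk on the states $1,\dots,m$, with nonnegative weights, in which $v$ marks the change of height. Let $\Phi(x,v)$ count the loops from state $m$ to its first return. We have $\Phi=\frac{xv\mu}{v-1}+\Psi$ with $\Psi$ rational, and $\Phi$ contains the monomials $xv$, $x$ and $x/v$.

Let $M'$ be $M$ without its last row and column. If $\Phi$ converges at a point with $x>0$ and $v>1$, then $xM'$ has spectral radius less than $1$, so $\Psi$ converges nearby. Wherever $\Phi$ converges absolutely and $x\neq0$, the first $m-1$ rows of~\eqref{eq:eigen} express $p_1,\dots,p_{m-1}$ as multiples of $p_m$. Since $p_1=1$, this gives
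\begin{equation}\label{eq:Phi}
p_m\ne0,\qquad (1-\Phi)\,p_m=xvK.
\end{equation}
At positive points it also shows that $p_1,\dots,p_m>0$.

\begin{lemma}\label{lem:crit}
On the set $\{x>0,\ v>1,\ \Phi\le1\}$, the coordinate $x$ attains its maximum at a point $(\rho,v_0)$ near which $\Phi$ converges. At this point $\Phi=1$, $\Phi_v=0$ and $\Phi_{vv}>0$. It is the only zero of $K$ with $0<|x|\le\rho$ and $|v|=v_0$.
\end{lemma}

\begin{proof}
The set is nonempty and relatively closed, and $\Phi\ge xv+xv/(v-1)$. So the maximum is attained. Wherever $\Phi$ converges near $(\rho,v)$ we have $\Phi(\rho,v)\ge1$, since otherwise $x$ could be increased.

Suppose, in the skinny case, that $\rho(1+\sqrt{v_0})^2=1$. Then $\mu_v\to+\infty$ as $v\uparrow v_0$. A slightly smaller $v$ would give $\Phi<1$ at an interior point, which is impossible. Hence $\Phi$ converges near $(\rho,v_0)$, and $v_0$ is a local minimum of $\Phi(\rho,\cdot)$ with value $1$. The second derivative is positive because $\Phi$ is strongly convex in $\log v$ near $v_0$.

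Finally, if $\Phi=1$ with $|x|\le\rho$ and $|v|=v_0$, then $|x|=\rho$ and the monomials $x$ and $xv$ are positive. The last claim now follows from~\eqref{eq:Phi}.
\end{proof}

For $x$ slightly below $\rho$, the kernel thus has two real roots $v_\pm(x)=v_0\pm c_0\sqrt{\rho-x}+O(\rho-x)$, with $c_0>0$.

\begin{theorem}\label{thm:asympt}
For both families and every $m\ge2$, the number of slicings of size $n$ is asymptotic to $c\,\gamma^nn^{-3/2}$, where $\gamma=1/\rho$ and $c>0$. In particular $H$ is not rational.
\end{theorem}

\begin{proof}
\emph{Step 1: $H(\rho)$ is finite.} By~\eqref{eq:sys}, $\bF$ counts the walks of $xM$ that start in state $1$ at height $1$, subject to the restriction that the factor $v/(v-1)$ never takes the height below $1$. Dropping the restriction shows that $\bF$ converges for $x<\rho$ and $v=v_0$, where $\Phi<1$. At such points $K>0$, so $W\ge0$ by~\eqref{eq:ker}. At $(\rho,v_0)$, the numbers $q_h=p_{h+1}/b$ for $h<m$, and $q_m=\mu q_{m-1}$, are positive. So every $F_h(1)$ stays bounded as $x\uparrow\rho$.

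\emph{Step 2: there is no singularity in $|x|\le\rho$ other than $\rho$.} For these values of $x$, the analytic function $(xv)^mK$ has no zero on $|v|=v_0$. It therefore has $m-1$ zeros inside this circle, as it does at $x=0$. They continue the small roots, and their elementary symmetric functions are analytic in $x$ by Cauchy's formula. Theorem~\ref{thm:formula} shows that $H$ is meromorphic near each such $x$. Being bounded on the open disc, it is analytic there.

\emph{Step 3: $W(\rho,\cdot)$ has a simple zero at $v_0$.} We have $W(x,v_-(x))=0$, so $W(\rho,v_0)=0$. By monotone convergence, $F_m(v)-F_m(1)=W/K$ for $x=\rho$ and $v$ slightly below $v_0$. The zero of $K(\rho,\cdot)$ at $v_0$ is double. If that of $W$ were multiple, Pringsheim's theorem would make $F_m$ converge at $(\rho,v_1)$ for some $v_1>v_0$ close to $v_0$.

At this point $\Phi>1$ and $\Phi_v>0$. Choose finitely many loops with total weight $\Phi_0>1$ and positive mean change of height. Concatenate independent random loops from this set, chosen with probabilities proportional to their weights. By the law of large numbers, if the initial height is large enough, the restriction of Step~1 holds forever with probability at least $1/2$. Every height can be reached in state $m$. So $F_m$ is at least a positive multiple of $\sum_n\Phi_0^n=\infty$, a contradiction.

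\emph{Step 4.} Expanding $W(x,v_-(x))=0$ and using Step~3 gives
\[
\sum_h\bigl(F_h(1)|_{x=\rho}-F_h(1)\bigr)\,q_h(v_-)\sim c_1\sqrt{\rho-x},\qquad c_1\ne0.
\]
The differences are nonnegative and the $q_h(v_-)$ have positive limits. Hence $H(\rho)-H(x)$ has exact order $\sqrt{\rho-x}$. Since $H$ is algebraic, singularity analysis~\cite[Chapters VI and VII]{FS} concludes the proof.
\end{proof}

\subsection{The value of the growth rate}

The relations between our variables are parametrized by two angles:
\begin{equation}\label{eq:trig}
\begin{gathered}
u_{1,2}=\frac{\sin\theta}{\sin(\theta-\phi)}e^{\pm i\phi},\qquad
a_{1,2}=\frac{\sin\phi}{\sin(\theta-\phi)}e^{\pm i\theta},\qquad
v=1+\frac{\sin^2\phi}{\sin^2(\theta-\phi)},\\
z=\frac{\sin^2\theta}{\sin^2\phi}+\frac{\sin^2\theta}{\sin^2(\theta-\phi)},\qquad
p_h=\Bigl(\frac{\sin\theta}{\sin(\theta-\phi)}\Bigr)^{h-1}\frac{\sin(\theta+(h-1)\phi)}{\sin\theta}.
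\end{gathered}
\end{equation}
By~\eqref{eq:closed}, the row-restricted kernel vanishes when $2\theta+(m-1)\phi$ equals $\pi$ or $0$. In these two cases $z$ equals, respectively,
\[
R_+=\cos^2\tfrac{(m-1)\phi}2\left(\csc^2\phi+\sec^2\tfrac{(m+1)\phi}2\right),\qquad
R_-=\sin^2\tfrac{(m-1)\phi}2\left(\csc^2\phi+\csc^2\tfrac{(m+1)\phi}2\right).
\]

\begin{theorem}\label{thm:gamma}
The growth rates of the two families satisfy
\[
\gamma^{\rm RR}_m=\min_{0<\phi<\pi/(m+1)}R_+(\phi),\qquad
\gamma^{\rm RR}_m\le\gamma^{\rm Sk}_m\le8\cos^2\frac{\pi}{m+5}.
\]
Both are $8-8\pi^2/m^2+O(m^{-3})$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Take $2\theta+(m-1)\phi=\pi$ with $0<\phi<\pi/(m+1)$. Then $\bp>0$ and $xM\bp=\bp$, so $\Phi=1$. Along this arc $v$ increases from $1$ to $\infty$. The arc is therefore the whole positive curve $\Phi=1$, which gives the formula. The first inequality holds because $\mu\ge1$.

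For the second, take $\phi=\pi/(m+5)$ and $\theta=2\phi$. Then $v=2$, $z=8\cos^2\phi\ge6$, $\bp>0$, and
\[
\frac{p_{m+1}}{p_m}=\frac{2\cos\phi\sin3\phi}{\sin4\phi}=1+\frac2{z-4}.
\]
Here $\alpha=\mu-1$ is the smaller root of $\alpha^2-(z-3)\alpha+2$. So $\alpha\le1$, and $\alpha=2/(z-3-\alpha)\le2/(z-4)$. Thus $K\ge0$ and $xM\bp\le\bp$, whence $\Phi\le1$ and $x\le\rho$.

It remains to bound $\gamma^{\rm RR}_m$ from below. At the minimum of $R_+$, write $a_1=e^{t+i\theta}$ with $0<\theta<\pi/2$. Then $z=4\cosh t\,(\cosh t+\cos\theta)<8$, so $t=O(\theta)$. As $|a_1|\sin\theta=|1+a_1|\sin\phi$, we get $\theta=O(1/m)$. Next $\phi=\arg(1+a_1)=\theta/2+O(\theta^2)$, so $\theta=2\pi/m+O(m^{-2})$. The bound $z\ge4(1+\cos\theta)\ge8-2\theta^2$ finishes the proof.
\end{proof}

\section{Degrees of algebraicity}\label{sec:degree}

Let $\Sigma$ be the set of small roots different from $1$. By Theorem~\ref{thm:formula}, $H$ is a symmetric rational function of $\Sigma$ over $\Q(x)$.

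\begin{observation}\label{obs}
If $\Sigma$ consists of roots of a polynomial of degree $n$ over $\Q(x)$, then $H$ has degree at most $\binom n{|\Sigma|}$. Equality holds if the Galois group $G$ of this polynomial contains $A_n$ and $|\Sigma|<n/2$.
\end{observation}

\begin{proof}
The stabilizer of $H$ contains that of $\Sigma$. Under the last hypotheses, the stabilizer of $\Sigma$ is a maximal subgroup of $G$. The stabilizer of $H$ is not all of $G$, by Theorem~\ref{thm:asympt}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$m$&2&3&4&5&6&7&8\\ \hline
$m$-row-restricted&3&3&15&30&210&350&3003\\ \hline
$m$-skinny&5&$\le36$&$\le286$&$\le2380$&$\le20349$&177100&1560780\\ \hline
\end{tabular}
\caption{Degree of $H$ over $\Q(x)$. The entries $3$ and $5$ correspond to the equations found in~\cite{BBGR}; see also Remark~\ref{rem:ex}.}\label{tab}
\end{table}

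\subsection{Row-restricted slicings}

\begin{theorem}\label{thm:degRR}
For $m\ge4$, the generating function of $m$-row-restricted slicings has degree $\binom{2m-2}{m-2}$ if $m$ is even, and $\binom{m-2}{\ell-1}\binom{m}{\ell}$ if $m=2\ell+1$.
\end{theorem}

In this subsection $m\ge4$ and $\Pi=v^mK/(v-1)$. This polynomial has degree $2m-2$ in $v$ and leading coefficient $\pm1$. Also $\Pi(0)=\pm z^m$. From $K/b=\frac zv(q_{m-1}-q_{m-2})-q_{m-1}$ we get $\Pi(1)=1$. We first show that $\Pi$ never has many multiple roots.

\begin{lemma}\label{lem:cubic}
For fixed $z\in\mathbb C^*$, the sum of $(\text{multiplicity}-1)$ over the roots of $\Pi$ is at most $3$. If $z>0$, it is at most $2$.
\end{lemma}

\begin{proof}
Let $g(a)=a^2(1+a)^{m-1}$, so that $g(a_1)-g(a_2)=b(a_1-a_2)K$. Differentiating $a_1a_2=v-1$ and $a_1+a_2=z-z/v-v$ gives
\[
\frac{d}{dv}\log\frac{g(a_1)}{g(a_2)}=\frac{-Q(v)}{v^2(v-1)(a_1-a_2)},
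\]
where
\[
Q=2(v-2)\bigl(v^2+z(v-1)\bigr)+(m-1)\bigl(2v^3-3v^2+2v-z(v-1)\bigr).
\]
Consider a root of $\Pi$ of multiplicity $j$. It differs from $0$ and $1$, so $g(a_i)\ne0$ there. If $a_1-a_2$ vanishes to order $\epsilon\in\frac12\Z_{\ge0}$, the logarithm vanishes to order $j+\epsilon$. Hence the cubic $Q$ vanishes to order $j-1+2\epsilon\ge j-1$. This proves the first claim.

If $z>0$, then $Q(0)>0$ and $Q$ has a negative root. For $v<0$ we have $a_1a_2<-1$ and $u_1u_2>0$. So we may assume $a_1>1$ and $-1<a_2<0$, and then $g(a_1)>1>g(a_2)$. The negative root of $Q$ is thus not a root of $\Pi$.
\end{proof}

We now factor $\Pi$. Put $y=\cos\phi$ if $m$ is even, and $y=\cos2\phi$ if $m=2\ell+1$. In each of the following three cases, $z=R$ and $v$ are rational functions of $y$ over $\Q$, and $n$ denotes the degree of $R$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
&$R$&$n$&order of the pole $y=\infty$&roots in $\Sigma$\\ \hline
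$m$ even&$R_+$&$2m-2$&$m-3$&$m-2$\\
$m=2\ell+1$&$R_+$&$m$&$\ell-1$&$\ell$\\
$m=2\ell+1$&$R_-$&$m-2$&$\ell-1$&$\ell-1$\\ \hline
\end{tabular}
\end{center}
To check the table, note that $R_+$ has a simple pole at $y=1$. All other finite poles of $R$ come from the zeros of $\sin(\theta-\phi)$ with $0<\phi<\pi$. They are double, except that $\phi=\pi/2$ gives a simple pole when $m$ is odd. As $z\to\infty$, the quantity $w=\sin^2\theta/\sin^2(\theta-\phi)$ stays bounded exactly on the branches tending to $y=1$ or $y=\infty$. These branches form $\Sigma$, and the one tending to $y=1$ is $P$.

Conversely, $y\in\Q(z,v)$. Indeed this field contains $(u_1+u_2)^2/w=4\cos^2\phi$ and $(a_1+a_2)^2/b=4\cos^2\theta$. For even $m$ it therefore contains $\cos(m-1)\phi$, which is $\cos\phi$ times a polynomial in $\cos^2\phi$. So each line of the table gives an irreducible factor of $\Pi$ of degree $n$, whose roots we identify with the solutions of $R(y)=z$. Comparing degrees shows that there is no other factor.

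\begin{lemma}\label{lem:galois}
In each of the three cases, the Galois group $G$ of $R(y)=z$ over $\Q(z)$ contains $A_n$.
\end{lemma}

\begin{proof}
\emph{Step 1: ramification.} By Lemma~\ref{lem:cubic}, the total ramification of $R$ over a point of $\mathbb C^*$ is at most $3$, and at most $2$ over a positive point. There is a positive critical value. For $R_+$ it is $\gamma$. For $R_-$ it is the minimum over the real $y$ beyond the largest finite pole. Thus $G$ contains a transposition, a $3$-cycle or a double transposition.

The zeros of $\sin\theta$ with $0<\phi<\pi$ give double zeros of $R$, again with the exception of $\phi=\pi/2$. We claim that all other zeros are simple. They satisfy $\sin\psi=\pm i\sin\phi\neq0$, where $\psi=\theta-\phi$. With $\kappa=(m+1)/2$, a multiple one would also satisfy $\kappa\cos\psi=\mp i\cos\phi$. Then $\sin^2\phi=-(\kappa^2+1)/(\kappa^2-1)$, so $\phi\in\pi\Z+it$ with $t$ real and nonzero. But then $|\sin\psi|\ge|\sinh\kappa t|>|\sin\phi|$, a contradiction. Counting the zeros of $\sin\theta$, we find that $R$ has exactly one double zero if $n\in\{5,6,7\}$, and that $R_-$ has two if $n=9$.

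\emph{Step 2: blocks are small.} Suppose that $G$ has blocks of size $d$, with $1<d<n$. By L\"uroth's theorem $R=R_1\circ R_2$ over $\Q$, with $\deg R_2=d$. The orders of the poles of $R$ have no common factor, so $R_1$ is not totally ramified over $\infty$. By the Riemann--Hurwitz formula, $R_1$ has a critical value in $\mathbb C^*$. Over a critical value of $R_1$, the ramification of $R$ is at least $d$. Hence $d\le3$.

\emph{Step 3: $R_+$ has no blocks.} Let $\tau\in G$ be the monodromy around $x=\rho$, approached from $0$ along the real axis, with small detours around other branch points. It moves at most four roots. By strict convexity of $\Phi$ in $\log v$, the roots $v_\pm(x)$ remain simple for $0<x<\rho$. As $x\to0$ they tend to the two ends of the arc in the proof of Theorem~\ref{thm:gamma}. So $\tau$ exchanges $P$ with a branch tending to the double pole $\phi=\pi/(m+1)$. By Lemma~\ref{lem:crit} the other small roots stay inside $|v|<v_0$, so $\tau$ permutes them among themselves.

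The block $B$ of $P$ consists of all branches tending to the fibre of $R_2$ through $y=1$, and this fibre is defined over $\Q$. Suppose that $\tau B=B$. Then the fibre contains the double pole $\phi=\pi/(m+1)$. If $m\ne5$, this pole has an irrational $y$, so $d\ge5$, contrary to Step~2. If $m=5$, then $n$ is prime.

Suppose instead that $\tau B\ne B$. Then $d=2$, so $m$ is even, and the fibre contains a second simple pole. This forces $m=4$ and $B=\Sigma$. But then $\tau$ fixes the other element of $B$, a contradiction.

\emph{Step 4: $R_-$ has no blocks.} Here $n=2(\ell-1)+1$, so $d=3$ and $3\nmid\ell-1$. The fibre of $R_2$ through $y=\infty$ must then contain another pole of $R$, of order at most $2$. This gives $\ell-1\le4$, hence $n=9$, and the poles have orders $4,2,2,1$. So $R_2$ is ramified at $y=\infty$, and also in the fibre of the simple pole. Over $0$ and over the positive critical value, the ramification of $R$ is less than $d$, so it all comes from $R_2$. This gives at least three more critical points. But a map of degree $3$ has at most four.

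\emph{Step 5.} Thus $G$ is primitive. By classical results of Jordan~\cite[Section~3.3]{DM}, a primitive group contains $A_n$ if it contains a transposition or a $3$-cycle, or if $n\ge9$ and it contains a double transposition. Step~1 settles $n\ge9$. For $n\in\{5,6,7\}$, the monodromy around $z=0$ is a transposition. The only other case is $n=3$, where transitivity suffices.
\end{proof}

For odd $m$, we must also show that $H$ depends on the roots of both factors.

\begin{lemma}\label{lem:exchange}
Let $m\ge5$ be odd. If an element $g$ of the Galois group of $\Pi$ satisfies $|g\Sigma\setminus\Sigma|=1$, then $gH\ne H$.
\end{lemma}

\begin{proof}
Let $Y$ be the solution of~\eqref{eq:lin}, and $D=Y-gY$. At a root outside $\Sigma$, \eqref{eq:trig} shows that $q_h=O(z^{h/2-1})$, whereas $Y_h=O(x^h)$. So $Y$ does not satisfy~\eqref{eq:lin} at the new root, and $D\ne0$.

The sum $\sum_hD_hq_h$ vanishes at $v=1$ and at the $m-3$ roots in $\Sigma\cap g\Sigma$. Suppose that $gH=H$, that is, $\sum_hD_h=0$. The condition at $v=1$ then gives $D_1=0$. So a nontrivial combination of the $m-3$ functions $d_h=q_{h+1}-q_h$, for $2\le h\le m-2$, vanishes on $\Sigma\cap g\Sigma$.

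At a root of $\Pi$ we have $a_1^2u_1^{m-1}=a_2^2u_2^{m-1}\ne0$. By~\eqref{eq:closed}, it follows that $d_{m-2}\ne0$ and
\[
\frac{d_{m-2-i}}{d_{m-2}}=\sum_{j=0}^iu_1^{-j}u_2^{j-i}\qquad(0\le i\le m-4).
\]
This is bounded at $P$. At the other roots in $\Sigma$ it is equivalent to $w^{-i}$, by~\eqref{eq:local}. Multiply column $i$ of this square matrix by $x^{2i/(m-3)}$ and let $x\to0$. By Lemma~\ref{lem:small}, the limit is a Vandermonde matrix whose nodes are distinct roots of unity and possibly $0$. It is nonsingular, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degRR}]
For even $m$, apply Lemma~\ref{lem:galois} and Observation~\ref{obs}.

Let $m$ be odd. The orbit of $\Sigma$ has at most the stated size, which gives the upper bound. The Galois group of $\Pi$ lies in $S_{m-2}\times S_m$, and its projections contain $A_{m-2}$ and $A_m$. Since $A_m$ is simple and larger than $S_{m-2}$, the group contains $1\times A_m$. Taking squares, it also contains $A_{m-2}\times1$.

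The stabilizer of $\Sigma$ in $A_{m-2}\times A_m$ is a product $V_-\times V_+$ of maximal subgroups, with $V_+\ne1$. Let $V$ be a strictly larger subgroup. If $V$ projects onto $A_m$, then $V\cap A_m$ is normal in $A_m$ and contains $V_+$, so $V\supseteq A_m$. Otherwise $V=A_{m-2}\times V_+$. In both cases $V$ contains an element $g$ as in Lemma~\ref{lem:exchange}, so $V$ does not fix $H$. Hence $H$ has $\binom{m-2}{\ell-1}\binom m\ell$ distinct conjugates.
\end{proof}

\subsection{Skinny slicings}

\begin{theorem}\label{thm:degSk}
For $m\ge2$, the generating function of $m$-skinny slicings has degree at most $\binom{4m-3}{m-1}$. Equality holds for all $m\ge7$.
\end{theorem}

Equation~\eqref{eq:mu} reads $\mu^2-(z+1-v)\mu+z=0$. Let $\mu'$ be its other root, and now set
\[
\Pi=v^{2m}(q_m-\mu q_{m-1})(q_m-\mu'q_{m-1})\in\Z[z,v].
\]
The quadratic equation for $u_1$, together with $z-w=w/b$, gives
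\begin{equation}\label{eq:prod}
(u_1-\mu)(u_1-\mu')=-u_1/a_2.
\end{equation}
Let $v\to\infty$ with $z$ fixed, and label the roots so that $\mu\sim u_1\sim-v$. Then $u_2$ and $\mu'$ are $O(1/v)$, and $u_1-\mu\to1$ by~\eqref{eq:prod}. By~\eqref{eq:closed}, the last two factors of $\Pi$ are equivalent to $\pm v^{m-2}$ and $\pm v^{m-1}$. So $\Pi$ has degree $n=4m-3$ and leading coefficient $\pm1$. Observation~\ref{obs} now gives the upper bound.

At a root $v\ne0,1$ of $\Pi$ we have $q_{m-1}\neq0$. Otherwise $p_m=p_{m+1}=0$, and the three-term recurrence would give $p_1=0$. The ratio $\hat\mu=q_m/q_{m-1}\in\Q(z,v)$ is then one of $\mu,\mu'$. Both $v$ and $\hat\mu$ are integral over $\Q[z]$. Below, $\val$ is the valuation in $x$.

\begin{lemma}\label{lem:roots}
For $m\ge3$, the roots of $\Pi$ are distinct and fall into four sets, with $\Sigma=\{P\}\cup\mathcal S$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
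\hline
set&size&leading terms&$\sum\val(v-1)$&$\val(\hat\mu-1)$\\ \hline
$\{P\}$&$1$&$w\sim1$&$1$&$1$\\
$\mathcal S$&$m-2$&$w^{m-2}\sim x^2$&$m$&$1$\\
$\mathcal T$&$m-2$&$w^{m-2}\sim x$&$m-1$&$-1$\\
$\mathcal L$&$2m$&$(1-xv)^{2m}\sim x^{m-1}$&$-2m$&$-\frac{m+1}{2m}$\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The first two lines come from Lemma~\ref{lem:small} and $b=xwU$. For $\mathcal T$, replace $\mu$ by $\mu'=zU$ in~\eqref{eq:closed} and use~\eqref{eq:local}. The equation becomes $w^{m-2}=xU$.

For $\mathcal L$, put $u_2=1/\xi$ and $u_1=1/(\xi\eta)$, and let $U$ now denote series in $\xi$ and $\eta$. Then $a_i=u_iU$, and
\[
xv=b/w=(1-\xi)(1-\xi\eta),\qquad x=\xi^2\eta\,U.
\]
The two roots of the quadratic equation for $\mu$ have sum $u_1U$ and product $u_1u_2U$. So they are $\hat\mu=u_1U$ and $u_2U$. By~\eqref{eq:prod}, $u_1-\hat\mu=-\xi U$, while $u_2-\hat\mu=-u_1U$. By~\eqref{eq:closed}, the condition $q_m=\hat\mu q_{m-1}$ becomes $\xi^2=\eta^{m-1}U$, and then $x=\eta^mU$.

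This system has $2m$ Puiseux solutions, with $\eta^m\sim x$ and $\xi\sim\pm\eta^{(m-1)/2}$. Their leading terms in $\xi$ are distinct because $\gcd(m,m-1)=1$. Also $1-xv\sim\xi$ and $\hat\mu\sim1/(\xi\eta)$, which gives the last line. We have found $4m-3$ distinct roots, hence all of them.
\end{proof}

Let $\sigma$ be the monodromy around $x=0$. It acts on the roots as it does on their leading terms. Its cycle lengths on $\{P\}$, $\mathcal S$, $\mathcal T$ and $\mathcal L$ are therefore
\[
1;\ \ m-2;\ \ m-2;\ \ m,\,m\quad(m\text{ odd}),\qquad\qquad
1;\ \ \tfrac{m-2}2,\,\tfrac{m-2}2;\ \ m-2;\ \ 2m\quad(m\text{ even}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:degSk}]
Let $m\ge7$ and let $G$ be the Galois group of $\Pi$. By Observation~\ref{obs}, it suffices to show that $G\supseteq A_n$.

\emph{Step 1: $G$ is transitive.} The products of $v-1$ and of $\hat\mu-1$ over the roots of an irreducible factor of $\Pi$ are nonzero polynomials in $z$. So they have valuation at most $0$. For $v-1$, the valuations add up to $0$ over all roots of $\Pi$, hence over the roots of each factor. Every factor thus has a root in $\mathcal L$. If $m$ is even, $\mathcal L$ is a single cycle of $\sigma$, and $\Pi$ is irreducible.

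If $m$ is odd and $\Pi$ is reducible, there are two factors, each containing one cycle of $\mathcal L$. The fourth column of the table shows that one factor has as its roots $\mathcal S$ and $m$ elements of $\mathcal L$. Over these roots, the valuations of $\hat\mu-1$ add up to $m-2-(m+1)/2>0$, a contradiction.

\emph{Step 2: $G$ is primitive.} A nontrivial block containing $P$ is a union of cycles of $\sigma$. Its size $d$ divides the odd number $n$, so $d$ is odd and $d\le n/3$. If $m$ is odd, the block contains at least two cycles besides $P$, so $d\ge2m-3>n/3$. If $m$ is even, then $d=m/2$, or $d=m-1$, or $d\ge(3m-4)/2>n/3$. The first two values divide $4m-3$ only if they divide $3$ and $1$ respectively. This is impossible for $m\ge8$.

\emph{Step 3: $G$ contains $A_n$.} Let $\Lambda\in\{m,2m\}$ be the length of the cycles in $\mathcal L$. Neither of $m-2$ and $\Lambda$ divides the other. So $\sigma$ has order $\operatorname{lcm}(m-2,\Lambda)$ and has no cycle of that length.

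Guest and Spiga~\cite[Theorem~1.1]{GS} proved the following. If a finite primitive group $G$ has an element with no cycle of length equal to its order, then $A_s^t\trianglelefteq G\le S_s\wr S_t$ for some $s\ge5$ and $t\ge1$, acting on $t$-tuples of $j$-subsets of an $s$-set. By complementation and primitivity we may assume $j<s/2$. We must show that $j=t=1$.

Suppose not. The group $G$ preserves the graph in which two tuples are adjacent when they differ by exchanging one element of one subset. Its valency is $t\lambda$, where $\lambda=j(s-j)\ge4$. The stabilizer of a vertex acts faithfully on its neighbours. So $\sigma$ has its full order on the neighbours of $P$, which must include a cycle in $\mathcal L$ and a cycle in $\mathcal S\cup\mathcal T$. Hence $t\lambda\ge2m-2=(n-1)/2$.

On the other hand, the number of vertices at distance two from $P$ is
\[
t\lambda\,\frac{(j-1)(s-j-1)}4+\binom t2\lambda^2.
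\]
This exceeds $t\lambda$ unless $t=1$, $j=2$ and $s\le7$. In that case $n\le21$, whereas $n\ge25$. Therefore $n-1>2t\lambda$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABBG} A.~Asinowski, A.~Bacher, C.~Banderier and B.~Gittenberger, Analytic combinatorics of lattice paths with forbidden patterns, the vectorial kernel method, and generating functions for pushdown automata, \emph{Algorithmica} 82 (2020).
\bibitem{BD} C.~Banderier and M.~Drmota, Combinatorics and asymptotics of positive systems of linear catalytic equations, arXiv:2605.22241 (2026).
\bibitem{BBGR} N.~R.~Beaton, M.~Bouvel, V.~Guerrini and S.~Rinaldi, Slicings of parallelogram polyominoes: Catalan, Schr\"oder, Baxter, and other sequences, \emph{Electron. J. Combin.} 26 (2019), arXiv:1511.04864.
\bibitem{BM} M.~Bousquet-M\'elou, Discrete excursions, \emph{S\'em. Lothar. Combin.} 57 (2008), arXiv:math/0701171.
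\bibitem{BK} M.~Buchacher and M.~Kauers, Inhomogeneous restricted lattice walks, arXiv:1811.06725.
\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.
\bibitem{GS} S.~Guest and P.~Spiga, Finite primitive groups and regular orbits of group elements, \emph{Trans. Amer. Math. Soc.} 369 (2017), arXiv:1406.1702.
\bibitem{NY} H.~Notarantonio and S.~Yurkevich, Systems of discrete differential equations, constructive algebraicity of the solutions, arXiv:2310.12812.
\bibitem{OEIS} OEIS Foundation Inc., \emph{The On-Line Encyclopedia of Integer Sequences}.
\end{thebibliography}

\end{document}
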